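\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cms}{\textnormal{cms}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of bounds on the cyclic matching sequenceability of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cyclic matching sequenceability} $\cms(G)$ of a simple graph $G$ is the greatest $s$ such that the edges of $G$ can be placed around a circle with any $s$ consecutive edges pairwise disjoint. Horsley and Mammoliti bounded its minimum over the $k$-regular graphs, and over the $k$-regular class 1 graphs, of a given order. We give a short deterministic proof of their theorem. It also shows that $\cms(G) \geq \frac{2m}{3c}-3$ for every graph with $m$ edges and chromatic index $c$, and that $\cms(G) \geq \frac{3n}{8}-2$ for every cubic class 1 graph of order $n \geq 24$.
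\end{abstract}

\section{Introduction}

Place the edges of a simple graph $G$ around a circle so that any $s$ consecutive edges form a matching. The greatest $s \leq |E(G)|$ for which this can be done is the \emph{cyclic matching sequenceability} of $G$, written $\cms(G)$. For complete graphs the parameter is implicit in work of Katona~\cite{Kat}. It was named by Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS}, who evaluated it for complete graphs and cycles. Its non-cyclic counterpart is due to Alspach~\cite{Als}, and was studied for general and regular graphs by Chiba and Nakano~\cite{ChiNa}.

The \emph{chromatic index} of $G$ is the least number of matchings that partition $E(G)$. Vizing's theorem~\cite{Viz} says that for a $k$-regular graph it is $k$ or $k+1$, and the graph is \emph{class 1} when it is $k$. Write $\cms(n,k)$ for the least value of $\cms(G)$ among $k$-regular graphs of order $n$, and $\cms_1(n,k)$ for the least value among those that are class 1. The latter is defined only for even $n$, and statements about it are to be read accordingly. Asymptotic notation refers to fixed $k$ and growing $n$.

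The purpose of this paper is to give a simpler proof of the main theorem of Horsley and Mammoliti~\cite{HM}.

\begin{thm}[\cite{HM}]\label{thm:main}
If $k \geq 3$ and $n \geq 6(k+1)$ are integers with $nk$ even, then
\begin{alignat*}{2}
\max\left\{\tfrac{k(5k-3)}{4(k+1)(4k-3)}n-6,\ \tfrac{31k}{98(k+1)}n-o(n)\right\} &\leq \cms(n,k) &&\leq \tfrac{kn}{2(k+1)},\\
\max\left\{\tfrac{5k-8}{4(4k-7)}n-6,\ \tfrac{31}{98}n-o(n)\right\} &\leq \cms_1(n,k) &&\leq \tfrac{n-1}{2}.
\end{alignat*}
\end{thm}

We deduce the lower bounds from two stronger results. The first does not need regularity, and raises the coefficient in the general bound $\cms(G) \geq \lfloor\frac{m}{2c}\rfloor-1$ of~\cite{HM}.

\begin{thm}\label{thm:general}
Every graph $G$ with $m$ edges and chromatic index $c$ has $\cms(G) \geq \frac{2m}{3c}-3$.
\end{thm}

This gives every lower bound in Theorem~\ref{thm:main} except $\cms_1(n,3) \geq \frac{7}{20}n-6$. One further step of the same construction covers that case.

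\begin{thm}\label{thm:cubic}
Every $3$-regular class $1$ graph $G$ of order $n \geq 24$ has $\cms(G) \geq \frac{3}{8}n-2$.
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{HM}, and we keep its outline. The graph is split into matchings $M_i$, and each $M_i$ into blocks $Z_i,Y_i,X_i$. The blocks $Y_i$ and $Z_{i+1}$ are ordered along their alternating paths and cycles, and $X_i$ is then sorted against $Y_{i+1}$. The difficulty lies in the edges of $Y_{i+1}$ that meet two edges of $X_i$. In~\cite{HM} these are treated separately, using partitions that satisfy six conditions. The partitions are then obtained from two iterative constructions and a random one.

The new observation is that these edges need no separate treatment if each alternating cycle is started at the right place. That place is supplied by the classical cycle lemma (see Dvoretzky and Motzkin~\cite{DM} and Spitzer~\cite{Spi}). Apart from the block sizes, a single counting condition remains, and a greedy choice satisfies it. Vizing's theorem is the only result that we use without proof.

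Section~\ref{sec:prelim} contains notation and four short lemmas, and Section~\ref{sec:upper} deals with the upper bounds. Section~\ref{sec:order} turns a suitable partition of the edges into an ordering. In Section~\ref{sec:find} we construct the partitions and prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and have at least one edge, and they are simple unless we say otherwise. Distinct edges are \emph{adjacent} if they share an end. We regard a matching as a set of edges, and write $V(A)$ for the set of vertices covered by a set $A$ of edges. An \emph{ordering} of $A$ is a bijection $\ell: A \to \{1,\ldots,|A|\}$, and $\ell(e)$ is the \emph{label} of $e$. When edges are placed around a circle, the \emph{forward distance} from $e$ to $f$ is the number of clockwise steps from $e$ to $f$. Thus any $s$ consecutive edges form a matching exactly when the forward distance is at least $s$ for every ordered pair of adjacent edges.

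A \emph{matching decomposition} of $G$ is a partition of $E(G)$ into matchings $M_0,\ldots,M_{c-1}$. Subscripts on these matchings and their subsets are read modulo $c$. The decomposition is \emph{equitable} if $|M_i| \leq |M_j|+1$ for all $i$ and $j$.

\begin{lem}[McDiarmid~\cite{McD}]\label{lem:equitable}
A graph with chromatic index $c$ has an equitable decomposition into $c$ matchings.
\end{lem}

\begin{proof}
Take a decomposition into $c$ matchings that minimises $\sum_i |M_i|^2$. If $|M_i| \geq |M_j|+2$, then some component of $M_i \cup M_j$ is a path with one more edge in $M_i$ than in $M_j$. Exchanging the two matchings along this path reduces the sum, a contradiction.
\end{proof}

Suppose that each matching of a decomposition has been ordered, and let $\ell(e)$ be the label of $e$ in its own matching. For an integer $r \geq 0$, we say that these orderings have \emph{lag at most $r$} if, for every $i \in \Z_c$,
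\[
\ell(e)-\ell(f) \leq r \quad\text{whenever $e \in M_i$ is adjacent to $f \in M_{i+1}$.}
\]
The next lemma is the usual concatenation argument (see~\cite{HM,Ma}).

\begin{lem}\label{lem:lag}
Let $M_0,\ldots,M_{c-1}$ be a matching decomposition of $G$ in which every matching has at least $t$ edges. If the matchings have orderings with lag at most $r$, then $\cms(G) \geq t-r$.
\end{lem}

\begin{proof}
Place the ordered matchings around a circle in turn, and let $e \in M_i$ be adjacent to $f$. If $f \in M_{i+1}$, then the forward distance from $e$ to $f$ is $|M_i|-\ell(e)+\ell(f) \geq t-r$. Otherwise, since $f \notin M_i$, we pass all of $M_{i+1}$ in going from $e$ to $f$, and the distance exceeds $t$.
\end{proof}

For a set $U$ of vertices, call an ordering of a matching \emph{$U$-light} if, for every $j$, its first $j$ edges cover at most $j$ vertices of $U$. Light orderings suit the sorting rule of \cite[Lemmas~2.5 and~2.6]{HM}, which we use in the following form.

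\begin{lem}\label{lem:sort}
Let $A$ and $B$ be edge-disjoint matchings, and let $\ell_B$ be a $U$-light ordering of $B$ for some $U \supseteq V(A) \cap V(B)$. Then $A$ has an ordering $\ell_A$ such that $\ell_A(e) \leq \ell_B(f)$ whenever $e \in A$ is adjacent to $f \in B$. The edges adjacent to no edge of $B$ can be put last, in any prescribed order.
\end{lem}

\begin{proof}
List the edges of $A$ adjacent to the first edge of $B$, then the unlisted ones adjacent to the second, and so on. Finish with the remaining edges of $A$. The first $j$ edges of $B$ cover at most $j$ vertices of $V(A)$, so they are adjacent to at most $j$ edges of $A$. These edges therefore receive labels at most $j$.
\end{proof}

Our last lemma is the main step. It says that two matchings can be aligned while the ordering of one of them is kept light.

\begin{lem}\label{lem:rotate}
Let $Y$ and $Z$ be edge-disjoint matchings with $d$ edges each, and let $U$ be a set of at most $d$ vertices. Then there are a $U$-light ordering $\ell_Y$ of $Y$ and an ordering $\ell_Z$ of $Z$ such that $\ell_Y(y) \leq \ell_Z(z)+1$ whenever $y \in Y$ is adjacent to $z \in Z$.
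\end{lem}

\begin{proof}
Form the bipartite graph with parts $Y$ and $Z$ in which adjacent edges are joined. Its degrees are at most $2$ and its parts have equal size, so we can add edges, parallel ones being allowed, until it is a $2$-regular bipartite multigraph. This is a disjoint union of cycles, possibly of length $2$.

Give each $y \in Y$ a \emph{weight} equal to its number of ends in $U$, and let the \emph{mean} of a cycle be the average weight of its members in $Y$. Take the cycles in nondecreasing order of mean and go once around each, starting in $Y$. This gives a list $y_1,z_1,y_2,z_2,\ldots,y_d,z_d$, and we set $\ell_Y(y_j)=\ell_Z(z_j)=j$. The neighbours of $z_j$ are $y_j$ and either $y_{j+1}$ or the starting point of its cycle. So the required inequality holds for any choice of starting points.

We now choose the starting points so that $\ell_Y$ is light. Let a cycle have mean $\mu$ and weights $a_1,\ldots,a_q$ in the direction of travel, with subscripts read modulo $q$. The sums $P_h=\sum_{i=1}^{h}(a_i-\mu)$ are periodic in $h$ because $P_q=0$. Choose $h$ with $P_h$ maximum, and start at position $h+1$. Then, for every $j$,
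\[
a_{h+1}+\cdots+a_{h+j} = j\mu+P_{h+j}-P_h \leq j\mu.
\]
Hence, if each weight is replaced by the mean of its cycle, the total weight of $y_1,\ldots,y_j$ does not decrease for any $j$. The $d$ new weights are nondecreasing and have sum $|U \cap V(Y)| \leq d$, so the first $j$ of them have sum at most $j$. Thus $\ell_Y$ is $U$-light.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The examples in this section are those of \cite[Section~4]{HM}, and the proof condenses the argument given in that paper.

\begin{lem}\label{lem:upper}
Let $k \geq 3$ and $n \geq 6(k+1)$, with $nk$ even. Every $k$-regular graph $G$ of order $n$ has $\cms(G) \leq \frac{n-1}{2}$, and some such graph has $\cms(G) \leq \frac{kn}{2(k+1)}$.
\end{lem}

\begin{proof}
We use the following fact twice.
\begin{itemize}
\item[($\dagger$)] If distinct edges $f_0,\ldots,f_\nu$ lie within a set of $2\nu$ vertices, then the first $\nu$ of them and the last $\nu$ of them cannot both be matchings.
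\end{itemize}
Indeed, $f_0$ and $f_\nu$ would otherwise both join the two vertices missed by $f_1,\ldots,f_{\nu-1}$. The first claim of the lemma is clear for odd $n$, and for even $n$ it follows from ($\dagger$) with $\nu=\frac n2$.

For the second claim, let $\nu=\lceil \frac k2 \rceil$. We define a graph $B$ with $2\nu+1$ vertices and $b$ edges. If $k$ is even, let $B=K_{k+1}$, so that $b=(k+1)\nu$. If $k$ is odd, obtain $B$ from $K_{k+2}$ by deleting two edges $vu$ and $vu'$ and a perfect matching on the other $k-1$ vertices. Then $v$ has degree $k-1$, all other vertices have degree $k$, and $b=(k+1)\nu-1$. In either case $B$ lies in a $k$-regular graph with at most $2k+4$ vertices: for odd $k$, take two copies of $B$ and join the two copies of $v$. Adding a disjoint $k$-regular graph gives a $k$-regular graph $G \supseteq B$ of order $n$. This is possible because the number of vertices to be added exceeds $k$, and is even if $k$ is odd.

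Place $E(G)$ around a circle so that any $s=\cms(G)$ consecutive edges form a matching. Let $f_j$, for $j \in \Z_b$, be the edges of $B$ in clockwise order. For $1 \leq r \leq \nu$, call the move from $f_j$ to $f_{j+r}$ an \emph{$r$-jump}, and call it \emph{long} if $\{f_j,\ldots,f_{j+r}\}$ is not a matching. A long jump has forward distance at least $s$. So it suffices to go exactly once around the circle in $k+1$ long jumps, for then $(k+1)s \leq \frac{kn}{2}$.

Every $\nu$-jump is long because $B$ has only $2\nu+1$ vertices, and this settles the case of even $k$. For odd $k$, the $k-1$ edges of $B$ at $v$ divide the other $\frac{k^2+1}{2}>(k-1)\nu$ edges of $B$ into $k-1$ runs. Hence some $\nu+1$ consecutive edges of $B$ avoid $v$, and ($\dagger$) provides a long $(\nu-1)$-jump. Following it by $k$ jumps of size $\nu$ takes us exactly once around.
\end{proof}

\section{Ordering from a partition}\label{sec:order}

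Let $M_0,\ldots,M_{c-1}$ be a matching decomposition with $c \geq 2$, and let $d$ be a positive integer. A \emph{$d$-partition} splits each $M_i$ into two sets $R_i$ and $X_i$ so that, for all $i \in \Z_c$,
\begin{itemize}
\item[(P1)] $|R_i|=2d$ and $|X_i| \leq d$;
\item[(P2)] $|V(X_i) \cap V(R_{i+1})| \leq d$.
\end{itemize}

\begin{prop}\label{prop:order}
Given a $d$-partition, the matchings $M_i$ have orderings with lag at most $d+1$ in which $R_i$ precedes $X_i$. The edges of $X_i$ adjacent to no edge of $R_{i+1}$ can be put last, in any prescribed order.
\end{prop}

\begin{proof}
Let $U_i=V(X_{i-1}) \cap V(R_i)$. Since $|U_i| \leq d$, we can split $R_i$ into sets $Y_i$ and $Z_i$ of $d$ edges each so that $Y_i$ covers $U_i$. For each $i$, order $Y_i$ and $Z_{i+1}$ by Lemma~\ref{lem:rotate} with $U=U_i$. Then, for each $i$, order $X_i$ by Lemma~\ref{lem:sort} with $A=X_i$, $B=Y_{i+1}$ and $U=U_{i+1}$, ending with the prescribed edges. Each block has now been ordered exactly once. Order $M_i$ by listing $Z_i$, then $Y_i$, then $X_i$. This adds $0$, $d$ and $2d$, respectively, to the labels within the three blocks.

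Let $e \in M_i$ be adjacent to $f \in M_{i+1}$. We cannot have $e \in X_i$ and $f \in Z_{i+1}$, because $Y_{i+1}$ covers $U_{i+1}$. If $e \in Y_i$ and $f \in Z_{i+1}$, then $\ell(e)-\ell(f) \leq d+1$ by Lemma~\ref{lem:rotate}. If $e \in X_i$ and $f \in Y_{i+1}$, then $\ell(e)-\ell(f) \leq d$ by Lemma~\ref{lem:sort}. In every other case the block of $e$ is no later in $M_i$ than the block of $f$ is in $M_{i+1}$, and so $\ell(e)-\ell(f)<d$.
\end{proof}

\section{Finding a partition greedily}\label{sec:find}

Let $M_0,\ldots,M_{c-1}$ be an equitable matching decomposition of a graph with $m$ edges, where $c \geq 2$ and $|M_0| \geq \cdots \geq |M_{c-1}|$. By taking one edge from each matching in rotation, we can list all the edges as $e_0,\ldots,e_{m-1}$ with $e_h \in M_h$. In doing so, choose $e_{h+1}$ adjacent to $e_h$ whenever $M_{h+1}$ has an unlisted edge adjacent to $e_h$. We call the result a \emph{greedy list}. For each $h<m-1$ it has the following property.
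\begin{itemize}
\item[($*$)] Either $e_{h+1}$ is adjacent to $e_h$, or every edge of $M_{h+1}$ adjacent to $e_h$ is listed before $e_h$.
\end{itemize}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:general}.}}]
Let $t=\lceil \frac mc \rceil$ and $d=\lfloor \frac t3 \rfloor+1$. The result is trivial if $c=1$, and if $t \leq 6$ the claimed bound is at most $1$. So assume that $c \geq 2$ and $t \geq 7$. Take an equitable decomposition $M_0,\ldots,M_{c-1}$ from Lemma~\ref{lem:equitable}, and a greedy list for it. For each $i$,
\[
2d \leq t-1 \leq |M_i| \leq t \leq 3d-1.
\]
Let $R$ consist of the last $2cd$ edges of the list and $X$ of all earlier ones, and put $R_i=R \cap M_i$ and $X_i=X \cap M_i$. Then $|R_i|=2d$ and $|X_i| \leq d-1$, so (P1) holds.

Let $e_h \in X_i$, and suppose that $e_h$ is not the last edge of $X$. By ($*$), either one end of $e_h$ is covered by $e_{h+1} \in X_{i+1}$, or $e_h$ is adjacent to no edge of $R_{i+1}$. In both cases at most one end of $e_h$ lies in $V(R_{i+1})$. Allowing two ends for the last edge of $X$, we obtain
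\[
|V(X_i) \cap V(R_{i+1})| \leq |X_i|+1 \leq d,
\]
which is (P2). Proposition~\ref{prop:order} and Lemma~\ref{lem:lag} now give
\[
\cms(G) \geq (t-1)-(d+1) \geq \tfrac{2t}{3}-3 \geq \tfrac{2m}{3c}-3. \qedhere
\]
\end{proof}

For a cubic class 1 graph, the start of the greedy list can instead serve as a fourth block. Two devices in the next proof come from \cite[Lemmas~6.2 and~2.6]{HM}: covering a vertex set that spans many edges of each matching, and placing last the edges that may have two neighbours in the block to be sorted.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:cubic}.}}]
Decompose $G$ into perfect matchings $M_0,M_1,M_2$, each with $t=\frac n2 \geq 12$ edges. Let $d=\lfloor \frac t4 \rfloor+1$ and $w=t-3d$, so that $0 \leq w \leq d-1$. Let $W$ consist of the first $3w$ edges of a greedy list, and put $W_i=W \cap M_i$. Then $|W_i|=w$.

Call an end of $e_h$ \emph{new} if no earlier edge covers it. If $e_{h+1}$ has two new ends, then it is not adjacent to $e_h$. As $M_{h+1}$ is perfect, ($*$) then shows that $e_h$ has no new end. So every edge with two new ends, other than $e_0$, directly follows an edge with none. It follows that $|V(W)| \leq 3w+1 \leq 2w+d$.

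Choose a set $S \supseteq V(W)$ of exactly $2w+d$ vertices. For each $i$, choose a set $X_i$ of $d$ edges of $M_i \setminus W_i$ that covers the $d$ vertices of $S \setminus V(W_i)$, and let $R_i=M_i \setminus (W_i \cup X_i)$. Then $R_i$ has $2d$ edges and covers no vertex of $S$, while $X_i$ covers exactly $d$ vertices in $S$ and $d$ vertices outside $S$. So the sets $R_i$ and $X_i$ form a $d$-partition for the decomposition of $G-W$ into the matchings $M_i \setminus W_i$. Order these matchings by Proposition~\ref{prop:order}, putting last the edges of $X_i$ with both ends in $S$. This is allowed because such edges are adjacent to no edge of $R_{i+1}$.

The resulting ordering of $X_i$ is $S$-light. Indeed, either each of its first $j$ edges has at most one end in $S$, or each of its last $d-j$ edges has two. In the latter case the first $j$ edges cover $d-2(d-j) \leq j$ vertices of $S$. We may therefore order $W_i$ by Lemma~\ref{lem:sort} with $A=W_i$, $B=X_{i+1}$ and $U=S$. Append $W_i$ to the ordering of $M_i \setminus W_i$.

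The lag is still at most $d+1$. To check this, let $e \in M_i$ be adjacent to $f \in M_{i+1}$, with at least one of them in $W$. If $f \in W_{i+1}$, then $\ell(e)-\ell(f)<w<d$. Otherwise $e \in W_i$, so $f$ has an end in $S$ and lies in $X_{i+1}$. Then $\ell(e)-\ell(f) \leq d$ by Lemma~\ref{lem:sort}, since $W_i$ is preceded by $3d$ edges of $M_i$ and $X_{i+1}$ by $2d$ edges of $M_{i+1}$. Lemma~\ref{lem:lag} now gives
\[
\cms(G) \geq t-(d+1) \geq \tfrac{3t}{4}-2=\tfrac{3}{8}n-2. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:main}.}}]
The upper bounds are given by Lemma~\ref{lem:upper}. A $k$-regular graph of order $n$ has $\frac{kn}{2}$ edges. Its chromatic index is at most $k+1$ by Vizing's theorem, and is $k$ if the graph is class 1. So Theorems~\ref{thm:general} and~\ref{thm:cubic} give
\[
\cms(n,k) \geq \tfrac{k}{3(k+1)}n-3, \qquad \cms_1(n,k) \geq \tfrac13 n-3, \qquad \cms_1(n,3) \geq \tfrac38 n-2.
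\]
Since $\frac{31}{98}<\frac13$, both asymptotic lower bounds follow, with $3$ in place of $o(n)$. The explicit lower bound on $\cms(n,k)$ follows because $\frac{5k-3}{4(4k-3)} \leq \frac13$ for $k \geq 3$. The one on $\cms_1(n,k)$ follows because $\frac{5k-8}{4(4k-7)}$ is at most $\frac13$ for $k \geq 4$ and equals $\frac{7}{20}<\frac38$ for $k=3$.
\end{proof}

\section{Conclusion}

Table~\ref{tab:compare} compares the lower bounds proved here with those of Theorem~\ref{thm:main}. The coefficient of $n$ is unchanged for $\cms(n,3)$ and $\cms_1(n,4)$, and is strictly larger in every other case.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$\cms(n,k)$} & \multicolumn{2}{c}{$\cms_1(n,k)$}\\
$k$ & \cite{HM} & here & \cite{HM} & here\\ \hline
$3$ & $\frac14$ & $\frac14$ & $\frac{7}{20}$ & $\frac38$\\
$4$ & $\frac{17}{65}$ & $\frac{4}{15}$ & $\frac13$ & $\frac13$\\
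$5$ & $\frac{55}{204}$ & $\frac{5}{18}$ & $\frac{17}{52}$ & $\frac13$\\
$\geq 15$ & $\frac{31k}{98(k+1)}$ & $\frac{k}{3(k+1)}$ & $\frac{31}{98}$ & $\frac13$
\end{tabular}
\caption{Coefficients of $n$ in the lower bounds}\label{tab:compare}
\end{table}

Horsley and Mammoliti~\cite{HM} asked whether the upper bounds in Theorem~\ref{thm:main} are asymptotically tight, and our results do not decide this. The fourth block in the proof of Theorem~\ref{thm:cubic} suggests a more modest problem.

\begin{question}
Is there a constant $C$ such that $\cms(G) \geq \frac{3m}{4c}-C$ for every graph $G$ with $m$ edges and chromatic index $c$?
\end{question}

\end{document}
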